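# Strong liftings for products of probability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**: We prove in ZFC that the Radon product of two compact probability spaces with strong liftings need not have a strong lifting, or even a strong linear lifting. Both factors can be hyperstonian, and we determine exactly which products of two hyperstonian spaces have one. We also show that the strong lifting problem for compact spaces of weight $\aleph_1$ is independent of ZFC, and that Lebesgue measure has no translation-invariant Borel linear lifting.

AMS Subject Classification: Primary 28A51. Secondary 28A35, 03E17, 03E35.

## §1 Introduction

Burke and Shelah **[BS 92]** constructed a model in which many probability spaces have no linear lifting. They observed that the hyperstonian space of $[0,1]$ escapes their theorem, since it has a lifting with continuous values. We show that this good behaviour is destroyed by products.

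A complete Radon probability always has a lifting. The central question is whether it has a *strong* one, that is, one fixing the continuous functions. This is what is needed to disintegrate measures along the fibres of continuous maps **[IT 69]**. The answer is positive for metrizable compact spaces, and Losert **[L 79]** found a counterexample of weight $\aleph_2$. We settle two questions which remained.

The first is the product problem of Kupka **[K 83]**: if two spaces have strong liftings, does their product? Fremlin **[F, 453Z]** asks this, in particular for hyperstonian factors. For positive results under additional hypotheses see **[MS 96]** and **[BMS 20]**. The second is the case of weight $\aleph_1$, where Mokobodzki **[M 75]** and Fremlin **[F 77]** obtained a positive answer from CH. We also answer problem 1.5 of **[BS 92]**.

**1.1 Definitions**

1. A *compact measure space* is a compact Hausdorff space with a complete Radon probability which is positive on nonempty open sets. Products carry the Radon product measure. The *type* of a space is its Maharam type.

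2. A *linear lifting* is a positive linear operator $\rho$ on the bounded measurable functions such that $\rho(1)=1$, $\rho(f)=f$ a.e., and $\rho(f)=0$ whenever $f=0$ a.e. It is a *lifting* if it is also multiplicative. It is *strong* if $\rho(f)=f$ for all continuous $f$.

3. For measurable $E$, $S(E)$ is the set of points all of whose neighbourhoods meet $E$ in positive measure. It is closed, and $E\setminus S(E)$ is null. An open set $U$ is *dense for* $E$ if $S(E\cap U)=S(E)$.

4. A *hyperstonian space* is the Stone space of a probability algebra, with its canonical Radon measure. In such a space, closures of open sets and interiors of closed sets are clopen, and have the same measure as the original sets. Each bounded measurable function is a.e. equal to a unique continuous function, and this defines a strong lifting. We write $Z$ and $Z_\kappa$ for the hyperstonian spaces of $[0,1]$ and $[0,1]^\kappa$.

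5. $\mathrm{add}(\mathcal N)$ and $\mathrm{cof}(\mathcal N)$ are the additivity and cofinality of the Lebesgue null ideal, and $\mathbb N=\{1,2,\dots\}$.

The main result is a theorem of ZFC.

**1.2 Theorem** *The product $Z\times Z_{\omega_2}$ has no strong linear lifting, although both factors have strong liftings.*

**1.3 Corollary** *There is a continuous measure-preserving map $\pi$ of a compact measure space onto $Z\times Z_{\omega_2}$ which has no disintegration into Radon probabilities $\nu_p$ carried by the fibres $\pi^{-1}(p)$.*

[Proof: Let $\pi$ be the canonical map from the hyperstonian space of $Z\times Z_{\omega_2}$, and let $\hat f$ be the continuous function a.e. equal to $f\circ\pi$. A disintegration would give the strong linear lifting $\rho(f)(p)=\int\hat f\,d\nu_p$.]

The method decides the question for every pair of hyperstonian spaces.

**1.4 Theorem** *The product of two hyperstonian spaces has a strong lifting if and only if one of the following holds:*

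(a) *one factor is purely atomic;*

(b) *both have countable type, and $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)$;*

(c) *both have type at most $\aleph_1$, and $\mathrm{cof}(\mathcal N)=\aleph_1$.*

**1.5 Theorem** *The statement "every compact measure space of weight at most $\aleph_1$ has a strong lifting" is independent of ZFC. More precisely:*

(a) *it holds if $\mathrm{add}(\mathcal N)>\aleph_1$ or $\mathrm{cof}(\mathcal N)=\aleph_1$;*

(b) *it fails in a ccc extension of any model of ZFC.*

For a function $f$ on $\mathbb R/\mathbb Z$ put $f_a(x)=f(a+x)$.

**1.6 Theorem** *There is no linear lifting $\rho$ of the bounded Borel functions on $\mathbb R/\mathbb Z$, with Borel values, such that $\rho(f_a)=\rho(f)_a$ for all $f$ and $a$.*

For multiplicative liftings this is due to Johnson **[J 80]**, with refinements in **[T 82]** and **[B 93]**.

**1.7 Examples**

1. Under MA $+\ \neg$CH, every compact measure space of weight $\aleph_1$ has a strong lifting, but $Z\times Z_{\omega_1}$ has none.

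2. After adding $\aleph_2$ Cohen reals, $Z\times Z$ has no strong lifting.

**1.8 Problem** Is the failure of the statement in theorem 1.5 equivalent to the principle (H) of §4?

## §2 Proof of theorem 1.2

Given a strong linear lifting $\rho$ on a compact measure space, put $\phi(E)=\{y:\rho(\chi_E)(y)=1\}$. The following is standard.

**2.1 Fact** *$\phi(E)=E$ a.e., $\phi(E)\cap\phi(F)=\phi(E\cap F)$, and $\phi(E)\subseteq S(E)$.*

[The second assertion follows from $\chi_E+\chi_F-1\le\chi_{E\cap F}\le\chi_E,\chi_F\le1$. For the third, let $y\notin S(E)$. Take a continuous $f\geq0$ with $f(y)=0$ and $f=1$ on $S(E)$. Then $\rho(\chi_E)(y)\le f(y)=0$.]

If $U$ is open and has measure $<1/2$, a *witness* for $U$ is a closed subset of $\phi(U^c)$ of measure $>1/2$. Witnesses exist by inner regularity. Fact 2.1 gives:

$(*)$ *If $K$ and $L$ are witnesses for $U$ and $V$, then $K\cap L$ has positive measure, and no point of $K\cap L$ has a neighbourhood contained a.e. in $U\cup V$.*

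For the rest of this section, $(X,\mu)$ and $(Y,\nu)$ are hyperstonian and $\lambda$ is the measure of $X\times Y$. A *rectangle* is a product of two clopen sets. We use Fubini's theorem for Radon products: if $H$ is closed, the measure of its section at $y$ is an upper semicontinuous function of $y$ with integral $\lambda(H)$, and likewise in the other variable.

**2.2 Main Lemma** *Let $U,V\subseteq X\times Y$ be open, and let $K,L$ be closed with $\lambda(K\cap L)>0$. If $V$ is dense for $K$ and $U$ is dense for $L$, then some point of $K\cap L$ has a neighbourhood contained a.e. in $U\cup V$.*

**2.3 Main Claim** *Let $X$ be atomless and $Y=Z_\kappa$, with $\kappa$ uncountable. There are open sets $V_\xi\subseteq X\times Y$ $(\xi<\kappa)$ of measure at most $1/3$ with the following property. For each measurable $K$ there is a countable $J(K)\subseteq\kappa$ such that $V_\xi$ is dense for $K$ whenever $\xi\notin J(K)$.*

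[Theorem 1.2 follows. Suppose $Z\times Z_{\omega_2}$ has a strong linear lifting, and let $K_\xi$ be a witness for $V_\xi$. Choose $\eta\in\omega_2\setminus\bigcup_{\xi<\omega_1}J(K_\xi)$, and then $\xi\in\omega_1\setminus J(K_\eta)$. Now $V_\eta$ is dense for $K_\xi$ and $V_\xi$ is dense for $K_\eta$, so the main lemma contradicts $(*)$.]

This use of $\omega_2$ is as in **[L 79]**. Small open sets meeting every non-null rectangle come from **[EO 55]**, and were applied to $Z\times Z$ in **[F 76]**. The interlacing in the next proof is the double limit pattern of **[G 52]**.

**2.4 Proof of the main lemma**

Call a rectangle *large* if it meets $K\cap L$ in positive measure. We first prove:

(†) If $A\times B$ is large, there are clopen sets $a\subseteq A$, $B'\subseteq B$ and a point $p\in a$ such that $a\times B'\subseteq U$, $\{p\}\times B'\subseteq L$, and $A\times B'$ is large.

For some $\varepsilon>0$ the closed set
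$$\{y\in B:\mu\{x\in A:(x,y)\in K\cap L\}\ge\varepsilon\}$$
has positive measure. Let $B^*$ be its interior, a nonempty clopen set. Then $A\times B'$ is large for every nonempty clopen $B'\subseteq B^*$.

In particular $A\times B^*$ meets $L$ in positive measure. Since $U$ is dense for $L$, it meets $L\cap U$ in positive measure. By inner regularity, some rectangle $a\times b\subseteq U\cap(A\times B^*)$ meets $L$ in positive measure. Choose $p\in a$ such that the closed set $\{y\in b:(p,y)\in L\}$ has positive measure, and let $B'$ be its interior. This proves (†).

The same holds with the factors interchanged and with $V,K$ in place of $U,L$. Start from $A_0\times B_0=X\times Y$ and apply the two versions alternately. We obtain decreasing large rectangles $A_n\times B_n$, clopen sets $a_n\subseteq A_n$ and $b_n\subseteq B_{n+1}$, and points $p_n\in a_n$ and $q_n\in b_n$, such that
$$a_n\times B_{n+1}\subseteq U,\qquad\{p_n\}\times B_{n+1}\subseteq L,$$
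$$A_{n+1}\times b_n\subseteq V,\qquad A_{n+1}\times\{q_n\}\subseteq K.$$
Consequently
$$a_n\times b_m\subseteq U\ \text{ and }\ (p_n,q_m)\in L\quad\text{if }n\le m,$$
$$a_n\times b_m\subseteq V\ \text{ and }\ (p_n,q_m)\in K\quad\text{if }n>m.$$

Let $p$ and $q$ be cluster points of $\langle p_n\rangle$ and $\langle q_m\rangle$. Then $(p_n,q)\in L$ for all $n$ and $(p,q_m)\in K$ for all $m$. Hence $(p,q)\in K\cap L$.

The set $\mathrm{cl}(\bigcup_na_n)\times\mathrm{cl}(\bigcup_mb_m)$ is a clopen neighbourhood of $(p,q)$. It differs by a null set from $\bigcup_{n,m}a_n\times b_m$, which is contained in $U\cup V$. ∎

**2.5 Proof of main claim 2.3**

For $n\in\mathbb N$ choose a continuous, uniformly distributed $g_n\colon X\to\{1,\dots,4^n\}$. Choose independent, continuous, uniformly distributed functions $h_{\xi,n}\colon Y\to\{1,\dots,4^n\}$, with $h_{\xi,n}$ corresponding to a function of the $\xi$th coordinate of $[0,1]^\kappa$. Put
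$$V_\xi=\{(x,y):g_n(x)=h_{\xi,n}(y)\text{ for some }n\}.$$
This set is open and has measure at most $\sum_n4^{-n}=1/3$.

Let $K$ be measurable. After changing it on a null set, we may assume that it lies in the $\sigma$-algebra generated by countably many rectangles. Let $\mathcal T$ be the $\sigma$-algebra generated by their second sides. These sides depend on a countable set $J(K)$ of coordinates. Fix $\xi\notin J(K)$, so that the sequence $\langle h_{\xi,n}:n\in\mathbb N\rangle$ is independent of $\mathcal T$.

Let $A\times B$ be a rectangle meeting $K$ in positive measure. Put
$$D_y=\{x\in A:(x,y)\in K\},\qquad I_n(y)=\{i:\mu(D_y\cap g_n^{-1}(i))>0\}.$$
Both $\mu(D_y)$ and $I_n(y)$ are $\mathcal T$-measurable functions of $y$, and $|I_n(y)|\ge4^n\mu(D_y)$. Conditionally on $\mathcal T$, the events $h_{\xi,n}(y)\in I_n(y)$ are therefore independent, and each has probability at least $\mu(D_y)$.

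So for almost every $y$ with $\mu(D_y)>0$, one of these events occurs. For such $y$, the section of $V_\xi$ at $y$ meets $D_y$ in positive measure. Integrating over $B$ gives $\lambda(K\cap V_\xi\cap(A\times B))>0$. This proves the main claim and theorem 1.2. ∎

## §3 Proof of theorem 1.4

A *slalom* is a sequence $W=\langle W(n):n\in\mathbb N\rangle$ of subsets of $\omega$ with $|W(n)|\le128^n$. It *captures* $t\in\omega^{\mathbb N}$ if $t(n)\in W(n)$ for all but finitely many $n$.

Parts (a) and (b) below are Bartoszyński's characterizations; see **[BJ 95, §2.3]**. They hold for any bound on $|W(n)|$ which tends to infinity. Part (c) is from **[CKP 85]**.

**3.1 Fact** (a) *$\mathrm{add}(\mathcal N)$ is the least size of a subset of $\omega^{\mathbb N}$ whose members are not all captured by one slalom.*

(b) *$\mathrm{cof}(\mathcal N)$ is the least number of slaloms needed to capture all members of $\omega^{\mathbb N}$.*

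(c) *A probability algebra of countable type has an order-dense subset of size at most $\mathrm{cof}(\mathcal N)$.*

**3.2 Fact** *Let $H_k$ be independent events of the same probability $p$, where $16^{-n}\le p<1$. For any event $E$, at most $64^n$ indices $k$ satisfy $|P(E\mid H_k)-P(E)|>2^{-n}$.*

[The functions $(\chi_{H_k}-p)/\sqrt{p(1-p)}$ are orthonormal. For each such $k$, the square of the corresponding coefficient of $\chi_E$ exceeds $p4^{-n}\ge64^{-n}$. Apply Bessel's inequality.]

**3.3 Claim** *Let $X$ and $Y$ be atomless hyperstonian spaces. There are open sets $U_t\subseteq X\times Y$ $(t\in\omega^{\mathbb N})$ of measure at most $1/3$, and a slalom $W_K$ for each measurable $K$, such that $U_t$ is dense for $K$ whenever $W_K$ does not capture $t$.*

**Proof of claim** Take $g_n$ as in 2.5. Choose independent, continuous, uniformly distributed $h_{n,k}\colon Y\to\{1,\dots,4^n\}$ for $n\in\mathbb N$ and $k<\omega$. Put
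$$U_{n,k}=\{(x,y):g_n(x)=h_{n,k}(y)\},\qquad U_t=\bigcup_nU_{n,t(n)}.$$
For fixed $n$ the sets $U_{n,k}$ are independent. All their sections have measure $4^{-n}$, so $\lambda(\,\cdot\mid U_{n,k})$ has marginals $\mu$ and $\nu$.

We may assume $K\in\mathcal S\otimes\mathcal T$, where $\mathcal S,\mathcal T$ are generated by countable algebras $\mathcal S_0,\mathcal T_0$ of clopen sets and make all $g_n,h_{n,k}$ measurable. List the rectangles with sides in $\mathcal S_0,\mathcal T_0$ as $R_1,R_2,\dots$. By fact 3.2,
$$W_K(n)=\{k:|\lambda(K\cap R_j\mid U_{n,k})-\lambda(K\cap R_j)|>2^{-n}\text{ for some }j\le n\}$$
defines a slalom.

Suppose $W_K$ does not capture $t$, and $R=A\times B$ meets $K$ in positive measure. Replace $A$ by $\{E(\chi_A\mid\mathcal S)>0\}$ and $B$ by $\{E(\chi_B\mid\mathcal T)>0\}$. This does not change which members of $\mathcal S\otimes\mathcal T$ meet $R$ in positive measure. So we may assume $A\in\mathcal S$ and $B\in\mathcal T$.

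Write $\lambda(K\cap R)=3\varepsilon$. Choose $R_j=A'\times B'$ with $\mu(A\triangle A')+\nu(B\triangle B')<\varepsilon$. Then choose $n\ge j$ with $2^{-n}<\varepsilon$ and $t(n)\notin W_K(n)$. The set $R\triangle R_j$ has measure $<\varepsilon$ under both $\lambda$ and $\lambda(\,\cdot\mid U_{n,t(n)})$. Therefore
$$\lambda(K\cap R\mid U_{n,t(n)})>\lambda(K\cap R)-3\varepsilon=0.\qquad∎$$

**3.4 Proof that the conditions are necessary**

Suppose $X\times Y$ has a strong lifting and neither factor is purely atomic. A strong lifting restricts to any nonempty clopen subspace. By Maharam's theorem, a hyperstonian space of type $\ge\aleph_i$ $(i=1,2)$ has a clopen subspace isomorphic, after normalization, to some $Z_\kappa$ with $\kappa\ge\aleph_i$. The deduction following 2.3 therefore shows that both types are at most $\aleph_1$.

Suppose one type is $\aleph_1$. We may assume that $X$ is atomless and $Y=Z_{\omega_1}$. Choose witnesses $K_t$ for $U_t$ and $L_\xi$ for $V_\xi$. Given $t$, take $\xi\notin J(K_t)$. By $(*)$ and the main lemma, $U_t$ is not dense for $L_\xi$, so $W_{L_\xi}$ captures $t$. Hence $\mathrm{cof}(\mathcal N)=\aleph_1$.

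Suppose both types are countable. Pass to atomless clopen parts and choose witnesses $K_t$ for $U_t$. Let $T$ be a set of size $\mathrm{add}(\mathcal N)$ as in 3.1(a). Given $t$, some $s\in T$ is not captured by $W_{K_t}$, so $U_s$ is dense for $K_t$. As before, $W_{K_s}$ must capture $t$. Hence $\mathrm{cof}(\mathcal N)\le\mathrm{add}(\mathcal N)$. ∎

The next two lemmas concern an arbitrary compact measure space $(Y,\nu)$. The first is a form of the usual passage from lower densities to liftings **[IT 69]**.

**3.5 Lemma** *Let $\mathcal D$ be a family of measurable sets such that*

(a) *every set of positive measure contains a.e. a non-null member of $\mathcal D$;*

(b) *$D\subseteq S(D)$ whenever $D$ is a finite intersection of members of $\mathcal D$.*

*Then $Y$ has a strong lifting. In particular, $Y$ has a strong lifting if it has a strong linear lifting.*

**Proof** For $y\in Y$, the open sets containing $y$ and the members of $\mathcal D$ containing $y$ generate a proper filter in the measure algebra, by (b). Extend it to an ultrafilter, and let $\rho(f)(y)$ be the limit of $f$ along that ultrafilter. Then $\rho$ is positive, linear and multiplicative, ignores null sets, and fixes continuous functions.

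By (a), any measurable $E$ is a.e. a countable union of members of $\mathcal D$. So $\rho(\chi_E)=1$ a.e. on $E$, and likewise $\rho(\chi_E)=0$ a.e. off $E$. Uniform approximation gives $\rho(f)=f$ a.e., and completeness gives measurability.

For the last assertion use the sets $\phi(E)$ of fact 2.1. ∎

**3.6 Lemma** *Let $\pi\colon Y\to2^\omega$ be measurable, and let $m$ be the completion of its Borel distribution. Let $D_i=\pi^{-1}(B_i)$ for $i\in I$, where each $B_i$ is $m$-measurable and $|I|<\mathrm{add}(\mathcal N)$. Then $\bigcup_i(D_i\setminus S(D_i))$ is null.*

**Proof** Choose clopen sets $c_{i,n}$ converging in measure to $B_i$, with $m(c_{i,n}\triangle c_{i,n+1})\le256^{-n}$. By 3.1(a) there are families $W(n)$, each consisting of at most $128^n$ clopen sets of measure at most $256^{-n}$, such that for each $i$ we have $c_{i,n}\triangle c_{i,n+1}\in W(n)$ for all large $n$.

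Fix $k$. The set $O=\bigcup_{n>k}\bigcup W(n)$ has measure at most $2^{-k}$. Outside $O$, each $B_i$ agrees with a clopen set except on a null set $N_i$. The union of the $N_i$ is null, since the atomless part of $m$ is isomorphic to a multiple of Lebesgue measure.

By Lusin's theorem there is a closed $L=S(L)$ of measure $>1-2^{1-k}$ such that $\pi|L$ is continuous and $\pi(L)$ misses $O\cup\bigcup_iN_i$. Each $D_i\cap L$ is relatively open in $L$, and hence is contained in $S(D_i)$. So the union in the statement misses $L$. Let $k\to\infty$. ∎

**3.7 Proof that the conditions are sufficient**

If the first factor is purely atomic, apply lemma 3.5 to the rectangles $\{x\}\times B$ with $x$ isolated.

In cases (b) and (c), let $\kappa=\mathrm{cof}(\mathcal N)$. An algebra of type $\aleph_1$ is a union of $\aleph_1$ closed subalgebras of countable type. So in both cases 3.1(c) gives sets $E_\xi$ $(\xi<\kappa)$ representing an order-dense subset of the measure algebra of the product.

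A union of fewer than $\kappa$ null sets is null. This is trivial in case (c). In case (b), choose a measurable map $\pi$ into $2^\omega$ which generates the measure algebra. Given a null set $N$, take closed sets $L_n$ $(n\ge1)$ which miss $N$ and have conull union. Take preimages $D_n$ of Borel sets under $\pi$ with $D_n=L_n$ a.e., and let $D_0$ be the complement of their union. Then $N\subseteq\bigcup_{n\ge0}(D_n\setminus S(D_n))$. Now apply lemma 3.6.

For finite nonempty $u\subseteq\kappa$ let $E_u=\bigcap_{\xi\in u}E_\xi$, and put
$$E'_\xi=E_\xi\setminus\bigcup\{E_u\setminus S(E_u):\max u=\xi\}.$$
Then $E'_\xi=E_\xi$ a.e. and $\bigcap_{\xi\in u}E'_\xi\subseteq S(E_u)$. Lemma 3.5 applies to the sets $E'_\xi$. ∎

## §4 Proof of theorem 1.5

**4.1 Proof of part (a)**

Let $(Y,\nu)$ have weight at most $\aleph_1$. Its type is then at most $\aleph_1$. If $\mathrm{cof}(\mathcal N)=\aleph_1$, the argument for case (c) in 3.7 applies without change. So assume $\mathrm{add}(\mathcal N)>\aleph_1$.

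It suffices to find a strong lifting $\rho$ for $Y\times2^{\omega_1}$, because we can then average as in **[BS 92, 1.3]**. Extend the Haar integral to a positive linear functional $M$ on all bounded functions on $2^{\omega_1}$. By Fubini's theorem and completeness,
$$\bar\rho(f)(y)=M\bigl(\rho(f\otimes1)(y,\cdot)\bigr)$$
is a strong linear lifting for $Y$, and lemma 3.5 applies.

We may thus assume that $Y$ is homogeneous of type $\aleph_1$. By Maharam's theorem there is a measure-preserving $\pi\colon Y\to2^{\omega_1}$ which induces an isomorphism of measure algebras. For $\omega\le\alpha<\omega_1$, let $\Sigma_\alpha$ consist of the preimages of Haar measurable subsets of $2^\alpha$. Every measurable set is a.e. equal to a member of some $\Sigma_\alpha$.

Haar measure on $2^{\omega_1}$ has a translation-invariant lifting $\theta$ **[IT 67]**, which we regard as acting on sets. Define $\psi(E)=\pi^{-1}(\theta(B))$ when $E=\pi^{-1}(B)$ a.e. If $B$ depends only on coordinates below $\alpha$, then so does $\theta(B)$, by invariance. Hence $\psi$ is a lifting which maps each $\Sigma_\alpha$ into itself.

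Fix a base of $Y$ of size $\aleph_1$. For basic $G$, choose $D_{G,\alpha}\in\Sigma_\alpha$ of maximal measure subject to $\nu(G\cap D_{G,\alpha})=0$, and with $\psi(D_{G,\alpha})=D_{G,\alpha}$. By lemma 3.6 the set
$$N_\alpha=\bigcup_G\bigl(D_{G,\alpha}\setminus S(D_{G,\alpha})\bigr)$$
is null.

For $E\in\Sigma_\alpha$ we have $\psi(E)\setminus N_\alpha\subseteq S(E)$. To see this, let $y\in\psi(E)\setminus S(E)$, and take a basic $G\ni y$ with $\nu(G\cap E)=0$. By maximality $\psi(E)\subseteq D_{G,\alpha}$, while $y\notin S(D_{G,\alpha})$. So $y\in N_\alpha$.

The sets $\psi(E)\setminus N_\alpha$, for $\omega\le\alpha<\omega_1$ and $E\in\Sigma_\alpha$, now satisfy lemma 3.5. For condition (b), apply the preceding inclusion with the largest $\alpha$ occurring in the intersection. ∎

For part (b), call $A\subseteq\omega^{\mathbb N}$ *narrow* if $|\{t(n):t\in A\}|\le n$ for all $n$. Consider the following principle.

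**(H)** There is a set $T\subseteq\omega^{\mathbb N}$ of size at most $\aleph_1$ with this property: given at most $\aleph_1$ slaloms, there is a narrow $A\subseteq T$ such that each of the slaloms fails to capture some member of $A$.

Part (b) follows from the next two lemmas.

**4.2 Lemma** *If (H) holds, some compact measure space of weight at most $\aleph_1$ has no strong linear lifting.*

**4.3 Lemma** *Some ccc forcing notion forces (H).*

**4.4 Proof of lemma 4.2**

In the Lebesgue measure algebra, take an independent family of elements $u_{n,k}$ and $e_{\sigma,\tau}$, all of measure $4^{-n}$. Here $n\in\mathbb N$, $k<\omega$ and $\sigma,\tau\in\omega^{\{1,\dots,n\}}$. For $s,t\in T$, possibly equal, put
$$H_{\sigma,\tau}=u_{n,\sigma(n)}\cap e_{\sigma,\tau},\qquad c_{s,t}=c_{t,s}=\sup_n\,(H_{s|n,t|n}\cup H_{t|n,s|n}).$$

Let $\mathfrak A_0=\{D_1,D_2,\dots\}$ be the algebra generated by the $u$'s and $e$'s. Let $\mathfrak A$ be generated by $\mathfrak A_0$ and all the $c$'s. Let $\mathfrak A_{s,t}$ be generated by $\mathfrak A_0$ and those $c_{s',t'}$ with $\{s',t'\}\ne\{s,t\}$.

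Our space is the Stone space $Y$ of $\mathfrak A$, with the induced Radon measure $\nu$. We identify members of $\mathfrak A$ with clopen sets. Each $c_{s,t}$ is then a.e. equal to the union in its definition.

For measurable $K$, let $W_K(n)$ be the set of values $\sigma(n)$ for which there are $\tau$ and $j\le n$ with
$$|\nu(K\cap D_j\mid H_{\sigma,\tau})-\nu(K\cap D_j)|>2^{-n}.$$
Here $\sigma,\tau$ have length $n$. Sets $H_{\sigma,\tau}$ with distinct values of $\sigma(n)$ are independent and have measure $16^{-n}$. So $W_K$ is a slalom by fact 3.2.

**4.5 Claim** *Suppose $s,t\in T$ and $W_K$ does not capture $t$. If $C\in\mathfrak A_{s,t}$ and $\nu(K\cap C)>0$, then $\nu(K\cap C\cap c_{s,t})>0$.*

**Proof of claim** Write $\nu(K\cap C)=3\varepsilon$. The set $C$ is a Boolean combination of members of $\mathfrak A_0$ and finitely many $c_{s_i,t_i}$ with $\{s_i,t_i\}\neq\{s,t\}$. Truncate the unions defining the $c_{s_i,t_i}$ at level $N$. This turns $C$ into some $D_j$, and $C\triangle D_j$ is contained a.e. in
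$$O=\bigcup_i\bigcup_{l>N}(e_{s_i|l,\,t_i|l}\cup e_{t_i|l,\,s_i|l}).$$
Choose $N$ so that $\nu(O)<\varepsilon$.

For all large $n$, the set $e_{t|n,s|n}$ does not occur in this union, so $H=H_{t|n,s|n}$ is independent of $O$. Take such an $n$ with $n\ge j$, $2^{-n}<\varepsilon$ and $t(n)\notin W_K(n)$. Then
$$\nu(K\cap C\mid H)>\nu(K\cap D_j\mid H)-\varepsilon>\nu(K\cap D_j)-2\varepsilon>0.$$
Since $H\subseteq c_{s,t}$, the claim follows. ∎

Suppose $Y$ has a strong linear lifting. For narrow $A\subseteq T$, the open set $U_A=\bigcup_{t\in A}\bigcup_nu_{n,t(n)}$ has measure at most $\sum_nn4^{-n}=4/9$. Let $K_A$ be a witness for it.

Apply (H) to the slaloms $W_{K_{\{s\}}}$, $s\in T$, to get a narrow $A$. Put $L=K_A$. By (H) again, some $s\in T$ is not captured by $W_L$. Put $K=K_{\{s\}}$, and choose $t\in A$ not captured by $W_K$.

Fix $y\in S(K\cap L)$, and consider the clopen sets $C\cap c_{s,t}$ with $y\in C\in\mathfrak A_{s,t}$. By claim 4.5 each meets $K$. By the same claim with $s$ and $t$ interchanged, each meets $L$. The family is directed downwards, so its intersection meets both $K$ and $L$.

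This intersection has at most one point, because $\mathfrak A_{s,t}$ and $c_{s,t}$ generate $\mathfrak A$. Hence the clopen set $c_{s,t}$ contains a point of $K\cap L$. But $c_{s,t}\subseteq U_{\{s\}}\cup U_A$ a.e., which contradicts $(*)$. ∎

**4.6 Proof of lemma 4.3**

We use a variant of localization forcing; compare **[BK 04]**. Fix uncountable sets $I_\gamma\subseteq\omega_1$ $(\gamma<\omega_2)$ with pairwise countable intersections. Such a family exists in ZFC.

A condition $p$ consists of:

(a) a number $n_p<\omega$ and finite sets $F_p\subseteq\omega_1$, $\Gamma_p\subseteq\omega_2$;

(b) numbers $t^p_\xi(i)<\omega$, for $\xi\in F_p$ and $1\le i\le n_p$;

(c) sets $v^p_\gamma(i)\subseteq\omega$ with $0\in v^p_\gamma(i)$ and $|v^p_\gamma(i)|\le i$, for $\gamma\in\Gamma_p$ and $1\le i\le n_p$.

Put $q\ge p$ ($q$ is stronger) if the data of $q$ extend those of $p$ and
$$t^q_\xi(i)\in v^q_\gamma(i)\quad\text{whenever }\gamma\in\Gamma_p,\ \xi\in F_p\cap I_\gamma,\ n_p<i\le n_q.$$

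Two conditions of the same length which agree on their common indices are compatible. So the forcing is ccc, by the $\Delta$-system lemma. We can always add new indices, and we can lengthen a condition using the values $0$ and $\{0\}$. A generic filter therefore gives total sequences $t_\xi$ and $v_\gamma$. If $\xi\in I_\gamma$, then $t_\xi(i)\in v_\gamma(i)$ for all large $i$.

**4.7 Claim** *For each name $\dot W$ for a slalom there are countable $F\subseteq\omega_1$ and $\Gamma\subseteq\omega_2$ such that, for every $\xi\notin F\cup\bigcup_{\gamma\in\Gamma}I_\gamma$, it is forced that $\dot W$ does not capture $t_\xi$.*

**Proof of claim** For each $i$ choose a maximal antichain deciding $\dot W(i)$. Let $F$ and $\Gamma$ collect the indices occurring in these antichains. Let $\xi$ be as stated. Any condition has extensions $p$ with $\xi\in F_p$, $n_p\ge|F_p|$ and $n_p$ arbitrarily large. Given such a $p$, put $i=n_p+1$. It suffices to find $q\ge p$ forcing $t_\xi(i)\notin\dot W(i)$.

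Restrict $p$ to the indices in $F$ and $\Gamma$. Take a common extension $r$ of this restriction and of a member of the $i$th antichain, with $n_r\ge i$. Discard from $r$ all indices outside $F$ and $\Gamma$. It still extends both conditions, and so it decides $\dot W(i)$.

Let $q$ have length $n_r$, use the indices of $p$ and $r$, and contain the data of both. Fill in the remaining values as follows.

- For $\eta\in F_p\setminus F$, continue $t^p_\eta$ by zeros, except that $t^q_\xi(i)$ is chosen outside the decided value of $\dot W(i)$.
- For $\gamma\in\Gamma_p\setminus\Gamma$ and $n_p<j\le n_r$, put $v^q_\gamma(j)=\{0\}\cup\{t^q_\eta(j):\eta\in F_p\}$. This set has at most $j$ elements.

Clearly $q\ge r$. To see that $q\ge p$, let $\gamma\in\Gamma_p$ and $\eta\in F_p\cap I_\gamma$. If $\gamma\notin\Gamma$, the requirement holds by construction. If $\gamma\in\Gamma$ and $\eta\in F$, it holds in $r$. If $\gamma\in\Gamma$ and $\eta\notin F$, then $\eta\ne\xi$, so the new values of $t_\eta$ are $0$. ∎

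In the extension let $T=\{t_\xi:\xi<\omega_1\}$. Given $\aleph_1$ slaloms, choose $\gamma<\omega_2$ outside all the sets $\Gamma$ which claim 4.7 provides for them. Each of the slaloms then captures $t_\xi$ for only countably many $\xi\in I_\gamma$.

There are $k$ and an uncountable $I\subseteq I_\gamma$ such that the $t_\xi$ $(\xi\in I)$ agree up to $k$ and satisfy $t_\xi(i)\in v_\gamma(i)$ for all $i>k$. The set $\{t_\xi:\xi\in I\}$ is narrow and is as required in (H). This proves lemma 4.3 and theorem 1.5. ∎

## §5 Proof of theorem 1.6

As in the multiplicative case **[T 82]**, we code subsets of $\mathbb N$ by translates of a single set.

Suppose $\rho$ is as in the theorem. Put $m(f)=\rho(f)(0)$, so that $\rho(f)(a)=m(f_a)$. If $f$ is continuous, this formula shows that $\rho(f)$ is continuous, and hence equal to $f$. Thus $m$ is a finitely additive probability on the Borel sets which vanishes on $\{0\}$ and gives measure $1$ to each neighbourhood of $0$.

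Write $|x|$ for the distance from $x$ to $0$, and let $B_k=\{x:10^{-2k-1}<|x|\le10^{-2k+1}\}$. As $M$ runs through an uncountable almost disjoint family of infinite subsets of $\mathbb N$, the sets $\bigcup_{k\in M}B_k$ have pairwise $m$-null intersections. So one of them is $m$-null, say for $M=\{k_1<k_2<\cdots\}$. Put
$$\varepsilon_n=100^{-k_n},\qquad G_n=\{x:10\varepsilon_{n+1}<|x|\le\varepsilon_n/10\}.$$
Then $d(z)=m(\bigcup_{n\in z}G_n)$ is a finitely additive probability on $\mathcal P(\mathbb N)$ which vanishes on finite sets.

For $z\subseteq\mathbb N$ let $a_z=\sum_{n\in z}\varepsilon_n$. If $z$ and $w$ first differ at $l$, then $\varepsilon_l/2<|a_z-a_w|<2\varepsilon_l$.

Suppose $a_z+x=a_w+x'$, where $x\in G_n$, $x'\in G_l$ and $n\le l$. Then $|a_z-a_w|\le\varepsilon_n/5$, so $z$ and $w$ agree on $\{1,\dots,n\}$. Hence $|x-x'|<2\varepsilon_{n+1}$ and $|x'|>8\varepsilon_{n+1}$, which forces $l=n$.

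Consider the $\sigma$-compact set
$$E=\bigcup_n\bigl(\{a_w:n\in w\}+G_n\bigr).$$
By the preceding paragraph, for $x\in G_n$ we have $a_z+x\in E$ if and only if $n\in z$. Therefore $d(z)=\rho(\chi_E)(a_z)$, and $d$ is a Borel function.

By the topological zero-one law, $d$ has a constant value $r$ on a comeager set. A generic partition of $\mathbb N$ into two pieces has both pieces in that set, and the same is true for three pieces. So $2r=1=3r$, a contradiction. ∎
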